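\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\I}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\bh}{{\mathbb H}}
\newcommand{\br}{{\mathbb R}}
\newcommand{\ra}{\rightarrow}

\newenvironment{pf}{\begin{trivlist}\item[]{\bf Proof:\ }}
{\mbox{}\hfill\rule{.08in}{.08in}\end{trivlist}}

\begin{document}
\title[Rigidity and a Milnor--Wood inequality]
{Rigidity and a Milnor--Wood inequality in quaternionic hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every deformation in $Sp(n,1)$ of a lattice of $Sp(1,1)$
stabilizes a quaternionic line. The lattice need not be uniform, the
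deformation need not be small, and nothing is assumed about
parabolics. For arbitrary representations of uniform lattices, we
prove the conjectured Milnor--Wood inequality up to a factor $3/2$ in
$Sp(2,1)$, and up to a factor less than $2$ in every $Sp(n,1)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Deformations of 4-dimensional lattices}

A quaternionic line in quaternionic hyperbolic space $H^n_\bh$ is a
copy of real hyperbolic $4$-space. Thus a lattice
$\Gamma\subset Sp(1,1)$ acts on $H^n_\bh$ with an invariant line. Can
a deformation of the action destroy this line?

I. Kim and P. Pansu, \cite[Theorem 1.1]{KP}, proved that a small
deformation in $Sp(2,1)$ cannot, provided that either $\Gamma$ is
uniform or the deformation preserves parabolics. They also state the
uniform case in $Sp(n,1)$, \cite[Corollary 4.1]{KP}. Their model is
the complex hyperbolic theorem of W. Goldman and J. Millson,
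\cite{GM}. We remove the restrictions on parabolics and on the size
of the deformation.

Say a homomorphism $\Gamma\ra Sp(n,1)$ is {\em standard} if it is
conjugate to
\begin{equation}\label{std}
\gamma\mapsto\left[\begin{matrix}u(\gamma)&0\\
0&\epsilon(\gamma)\gamma\end{matrix}\right]
\end{equation}
for some homomorphisms $u:\Gamma\ra Sp(n-1)$ and
$\epsilon:\Gamma\ra\{\pm1\}$. In other words, it stabilizes a
quaternionic line, and acts on this line as $\Gamma$ acts on
$H^1_\bh$.

\begin{thm}\label{main}
Let $\Gamma\subset Sp(1,1)$ be a lattice, uniform or not, and let
$n\geq2$. Standard homomorphisms form an open and closed subset of
$\Hom(\Gamma,Sp(n,1))$. In particular, every homomorphism in the
connected component of the embedding $\Gamma\ra Sp(1,1)\ra Sp(n,1)$
stabilizes a quaternionic line.
\end{thm}

This answers two questions from \cite{KP}. For $4$-dimensional
lattices, the assumption on parabolics can be dropped (end of section
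6 there), and no continuous deformation in $Sp(3,1)$, or in any
$Sp(n,1)$ with $n\geq 2$, is Zariski dense (section 1.1 there). The
proof follows the cohomological strategy of \cite{KP}. The new point
is that the commutation relations in a cusp group of rank $3$ force
every infinitesimal deformation transverse to the line to be square
integrable.

\subsection{Arbitrary representations}

Now let $\Gamma\subset Sp(1,1)$ be uniform and torsion free, and let
$M=\Gamma\backslash H^1_\bh$. Let $\Omega$ be the invariant $4$-form
on $H^n_\bh$ which restricts to the volume form on quaternionic
lines. The {\em quaternionic Toledo invariant} of a homomorphism
$\rho:\Gamma\ra Sp(n,1)$ is
$$\tau(\rho)=\frac{\chi(M)}{\vol(M)}\int_M f^*\Omega,$$
where $f:H^1_\bh\ra H^n_\bh$ is any smooth $\rho$-equivariant map.
Standard homomorphisms have $\tau(\rho)=\chi(M)>0$.

By analogy with D. Toledo's theorem on surface groups, \cite{To}, it
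is conjectured that $|\tau(\rho)|\leq\chi(M)$, and that
$\tau(\rho)=\chi(M)$ only if $\rho$ is standard, see
\cite[section 1.1]{KP} and \cite[section 1]{GT}. The corresponding
statement for complex hyperbolic lattices is a theorem of
O. Garc\'\i a-Prada and D. Toledo, \cite{GT}. For lattices of
$Sp(1,1)$, the real Schwarz lemma of G. Besson, G. Courtois and
S. Gallot, \cite{BCG1,BCG2}, applied to the $\frac14$-pinched space
$H^n_\bh$, gives $|\tau(\rho)|\leq16\chi(M)$. We know of no better
constant in the literature.

\begin{thm}\label{mw}
Let $\Gamma\subset Sp(1,1)$ be a torsion free uniform lattice. For
every $n$ and every homomorphism $\rho:\Gamma\ra Sp(n,1)$,
$$|\tau(\rho)|<2\chi(M).$$
Furthermore, $|\tau(\rho)|\leq\frac32\chi(M)$ if $n=2$, and
$|\tau(\rho)|\leq\frac{27}{16}\chi(M)$ if $n=3$.
\end{thm}

We do not prove the conjectured constant $1$ in general. We obtain it
in the following cases.

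\begin{thm}\label{sharp}
Let $\Gamma\subset Sp(1,1)$ be a torsion free uniform lattice, and
let $\rho:\Gamma\ra Sp(n,1)$ be a homomorphism.
\begin{enumerate}
\item If $\rho$ stabilizes a totally geodesic $H^2_\bc$, then
$|\tau(\rho)|\leq\frac23\chi(M)$. If it stabilizes a totally geodesic
$H^3_\bc$, then $|\tau(\rho)|\leq\frac{15}{16}\chi(M)$.
\item If $n=2$ and $\rho(\Gamma)$ is not Zariski dense, then
$|\tau(\rho)|\leq\chi(M)$, and $\tau(\rho)=\chi(M)$ if and only if
$\rho$ is standard.
\end{enumerate}
\end{thm}

The proofs express $\tau(\rho)$ in terms of signatures of flat
Hermitian bundles. The idea of bounding characteristic numbers in this way goes
back to G. Lusztig, \cite{Lu}, and M. Gromov, \cite{Gr}. For surfaces,
it is developed by I. Kim, P. Pansu and X. Wan, \cite{KPW}. We combine
it with the computation of twisted $L^2$-Betti numbers by
J. Boschheidgen and A. Jaikin-Zapirain, \cite{BJ}. The bound which is
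independent of $n$ comes from the exterior algebra of $\bc^{2n+2}$.

\subsection{Plan of the paper}

Section \ref{fix} recalls when a fixed point survives a deformation.
Section \ref{van} proves the required vanishing theorem, and Theorem
\ref{main} follows in section \ref{pmain}. Section \ref{sig} contains
an inequality for flat Hermitian bundles, from which Theorem \ref{mw}
is deduced in section \ref{pmw}. Theorem \ref{sharp} is proved in
section \ref{nondense}.

\section{Persistence of fixed points}\label{fix}

The following is a case of D. Stowe's stability theorem, \cite{St}.
Compare \cite[Proposition 2.1]{KP}. We include a short proof.

\begin{Prop}\label{stowe}
Let a Lie group $G$ act smoothly on a manifold $Y$. Let $\Gamma$ be a
finitely presented group, and let $\rho_0:\Gamma\ra G$ be a
homomorphism which fixes $y_0\in Y$. Assume that
$H^1(\Gamma,T_{y_0}Y)=0$. Then every homomorphism $\rho$ close enough
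to $\rho_0$ fixes a point $y(\rho)$, which tends to $y_0$ as $\rho$
tends to $\rho_0$.
\end{Prop}

\begin{pf}
Use a chart to identify a neighborhood of $y_0$ with a neighborhood
of $0$ in $T=T_{y_0}Y$. Choose a finite presentation, with generating
set $S$, whose relators are positive words. Cocycles form the
subspace of $T^S$ on which the linear map $R$ vanishes, where, for
each relator $w=s_1\cdots s_m$,
$$(Rc)_w=\sum_{j=1}^m d\rho_0(s_1\cdots s_{j-1})\,c_{s_j}.$$
By assumption, $\ker R$ is the space $B$ of coboundaries. Write
$T^S=B\oplus C$. Then $R$ is injective on $C$.

For $g\in G^S$ near $\rho_0|_S$ and $y$ near $0$, set
$c(g,y)=(g_sy-y)_{s\in S}$. At $(\rho_0|_S,0)$, this map vanishes and
its differential with respect to $y$ has image $B$. By the implicit
function theorem, there is a continuous map $g\mapsto y(g)$, with
$y(\rho_0|_S)=0$, such that $c(g,y(g))\in C$.

Let $g=\rho|_S$ for a homomorphism $\rho$, and write $y=y(g)$,
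$c=c(g,y)$. For each relator $w$,
\begin{align*}
0=\rho(w)y-y&=\sum_{j=1}^m\big(\rho(s_1\cdots s_{j-1})(y+c_{s_j})
-\rho(s_1\cdots s_{j-1})y\big)\\
&=(Rc)_w+o(|c|)
\end{align*}
as $\rho$ tends to $\rho_0$. Since $R$ is injective on $C$, we get
$c=0$ when $\rho$ is close to $\rho_0$.
\end{pf}

\section{Vanishing of cohomology for all lattices}\label{van}

Let $E=\bh^2$ be the defining representation of $Sp(1,1)$. Scalars
act on the right and matrices on the left.

\begin{thm}\label{vanish}
Let $\Gamma\subset Sp(1,1)$ be a lattice, and let $U$ be a finite
dimensional orthogonal representation of $\Gamma$. Then
$H^1(\Gamma,E\otimes_\br U)=0$.
\end{thm}

For $\Gamma$ uniform and $U$ trivial, this is
\cite[Corollary 3.4]{KP}, a consequence of M.S. Raghunathan's
vanishing theorem, \cite{Ra}.

\subsection{Preliminaries}

One algebraic fact will serve both in the Bochner formula and in the
cusps.

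\begin{lemma}\label{quat}
Let $c:\I\bh\ra\bh$ be an $\br$-linear map such that $xc(y)=yc(x)$
for all $x,y\in\I\bh$. Then $c=0$.
\end{lemma}

\begin{pf}
The pairs $(i,j)$ and $(i,k)$ give $c(j)=-kc(i)$ and $c(k)=jc(i)$.
Then $jc(k)=kc(j)$ reads $-c(i)=c(i)$.
\end{pf}

Restriction to a subgroup of finite index is injective on cohomology
with coefficients in real vector spaces. Thus we may assume that
$\Gamma$ is neat, \cite[Theorem 6.11]{Rb}. Then $\Gamma$ is torsion
free. By Bieberbach's theorem, each element of a cusp group has a
unipotent power, so by neatness it is unipotent. The manifold
$M=\Gamma\backslash H^1_\bh$ is complete, and is the union of a
compact set and finitely many cusps. Let $F$ be the flat bundle on
$M$ with fibre $E\otimes U$, so that $H^1(\Gamma,E\otimes U)$ is the
de Rham cohomology $H^1(M,F)$.

A point of $H^1_\bh$ is a negative line in $E$. Changing the sign of
the Hermitian form on this line gives a Euclidean metric on $E$.
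Together with the metric of $U$, this defines a metric on $F$. The
flat connection splits as $D+\Phi$, where $D$ is a metric connection
and $\Phi$ is a $1$-form with values in symmetric endomorphisms. On
the universal cover, $D$ is the canonical connection of a homogeneous
bundle and $\Phi$ is $Sp(1,1)$-invariant, so $\Phi$ is parallel. In a
suitable frame, a tangent vector is a quaternion $x$, and up to a
nonzero constant,
\begin{equation}\label{phi}
\Phi(x)=\left[\begin{matrix}0&x\\ \bar x&0\end{matrix}\right]
\otimes 1_U.
\end{equation}

\subsection{Square integrable forms}

The next lemma is the argument of Y. Matsushima and S. Murakami,
\cite{MM}, on a complete manifold.

\begin{lemma}\label{bochner}
A smooth closed $F$-valued $1$-form on $M$ which is square integrable
is exact.
\end{lemma}

\begin{pf}
Write $d=d_D+T$, where $T=\Phi\wedge$. Let $\varepsilon_a$ and
$\iota_a$ denote exterior and interior multiplication in an
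orthonormal frame. Then
$$d_D=\sum\varepsilon_aD_a,\quad d_D^*=-\sum\iota_aD_a,\quad
T=\sum\varepsilon_a\Phi_a,\quad T^*=\sum\iota_a\Phi_a.$$
Since $\Phi$ is parallel,
$$d_DT^*+T^*d_D=\sum\Phi_aD_a=-(d_D^*T+Td_D^*).$$
Hence, for compactly supported forms $\eta$,
$$\|d\eta\|^2+\|d^*\eta\|^2=\|d_D\eta\|^2+\|d_D^*\eta\|^2
+\|T\eta\|^2+\|T^*\eta\|^2.$$

We claim that $T$ is pointwise injective on $1$-forms. The factor $U$
plays no role here. By \eqref{phi}, if
$\eta=(\eta_1,\eta_2):\bh\ra\bh^2$ satisfies $T\eta=0$, then
$$x\eta_2(y)=y\eta_2(x),\qquad \bar x\eta_1(y)=\bar y\eta_1(x)$$
for all $x,y\in\bh$. Lemma \ref{quat} shows that $\eta$ vanishes on
$\I\bh$. Taking $x=i$, $y=1$ then gives $\eta(1)=0$. By homogeneity,
there is a constant $\kappa>0$ such that
\begin{equation}\label{gap}
\|d\eta\|^2+\|d^*\eta\|^2\geq\kappa\|\eta\|^2
\end{equation}
for all compactly supported $1$-forms.

Let $\omega$ be smooth, closed and in $L^2$. Let $h$ be its projection
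to the orthogonal complement of the differentials of compactly
supported sections. Then $dh=d^*h=0$ in the sense of distributions,
so $h$ is smooth. Since $M$ is complete, there are compactly
supported functions $0\leq\psi_k\leq1$ which tend to $1$ pointwise,
with $\sup|d\psi_k|\ra0$. Applying \eqref{gap} to $\psi_kh$ gives
$h=0$. Thus $\omega$ is an $L^2$ limit of exact forms. It therefore
pairs to zero with every closed compactly supported $F^*$-valued
$3$-form. By Poincar\'e duality, $\omega$ is exact.
\end{pf}

\subsection{Cusps}

\begin{lemma}\label{cusp}
Let $C$ be a cusp of $M$. Every class in $H^1(C,F)$ is represented by
a square integrable form.
\end{lemma}

\begin{pf}
Choose a basis of $E$ in which the Hermitian form is
$\bar v_1w_2+\bar v_2w_1$ and the cusp point is the null line
$E_1=\{v_2=0\}$. Set
$$n(x)=\left[\begin{matrix}1&x\\0&1\end{matrix}\right],\quad
a(t)=\left[\begin{matrix}t^{1/2}&0\\0&t^{-1/2}\end{matrix}\right],
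\qquad x\in\I\bh,\ t>0.$$
The cusp group is $n(\Lambda)$ for a lattice $\Lambda\subset\I\bh$.
Let $o$ be the negative line spanned by $(1,-1)$. At the point
$n(x)a(t)o$, the hyperbolic metric is $t^{-2}(|dx|^2+dt^2)$, and the
metric of $E$ is
\begin{equation}\label{norm}
|v|^2=t^{-1}|v_1-xv_2|^2+t|v_2|^2.
\end{equation}
In these coordinates, $C=(\I\bh/\Lambda)\times(t_0,\infty)$ with
$t_0>0$.

Split $U=U^\Lambda\oplus U'$ orthogonally. The complexification of
$U'$ is a sum of nontrivial characters of the abelian group
$\Lambda$, so $H^*(\Lambda,U')=0$. As $\Lambda$ acts trivially on
$E_1$ and on $E/E_1$, it follows that $H^1(\Lambda,E\otimes U')=0$.
We are left with a sum of copies of $H^1(\Lambda,E)$.

Let $(c_1,c_2):\Lambda\ra E$ be a cocycle. This means that
$$c_1(x+y)=c_1(x)+c_1(y)+xc_2(y),\qquad c_2(x+y)=c_2(x)+c_2(y).$$
So $c_2$ extends to an $\br$-linear map on $\I\bh$. Exchanging $x$
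and $y$ in the first equation gives $xc_2(y)=yc_2(x)$ on $\Lambda$,
hence on $\I\bh$. By Lemma \ref{quat}, $c_2=0$. Then $c_1$ also
extends to a linear map, and the class is represented by the closed
$\Lambda$-invariant form $\omega=(dc_1,0)$.

This form has constant coefficients and takes its values in $E_1$. By
\eqref{norm}, $|\omega|^2$ is a constant multiple of
$t^2\cdot t^{-1}$. The volume element is $t^{-4}dx\,dt$, and
$\int_{t_0}^\infty t^{-3}dt$ is finite.
\end{pf}

\noindent\textbf{Proof of Theorem \ref{vanish}}. Let $\alpha$ be a
closed $F$-valued $1$-form. By Lemma \ref{cusp}, on each cusp $C_i$
there is a section $\phi_i$ such that $\alpha-d\phi_i$ is in $L^2$. As
in \cite[section 6]{KP}, choose a function $\psi_i$ supported in
$C_i$ and equal to $1$ far out in $C_i$. Then
$\alpha-\sum d(\psi_i\phi_i)$ is closed and square integrable on $M$.
It is exact by Lemma \ref{bochner}, and so is $\alpha$.
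\hfill\rule{.08in}{.08in}

\section{Proof of Theorem \ref{main}}\label{pmain}

Let $G=Sp(n,1)$ and $H=Sp(n-1)\times Sp(1,1)$, so that $G/H$ is the
space of quaternionic lines in $H^n_\bh$. Recall that $\Gamma$ is
finitely presented. The homomorphisms of the form \eqref{std} make up
a compact subset $\Sigma$ of $\Hom(\Gamma,G)$.

\subsection{Openness}

Let $\rho_0\in\Sigma$. The tangent space to $G/H$ at the origin is
$\Hom_\bh(\bh^{n-1},E)$, on which $\gamma$ acts by
$A\mapsto\epsilon(\gamma)\gamma Au(\gamma)^{-1}$. This module is a
direct summand of $\Hom_\br(\bh^{n-1},E)$. Indeed, an equivariant
projection sends $A$ to
$$v\mapsto\frac14\sum_{q\in\{1,i,j,k\}}A(vq)q^{-1}.$$
Now $\Hom_\br(\bh^{n-1},E)=E\otimes_\br U$, where $U$ is the dual of
the orthogonal representation $\epsilon u$. By Theorem \ref{vanish}
and Proposition \ref{stowe}, every $\rho$ close to $\rho_0$ is
conjugated into $H$ by an element close to the identity.

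After this conjugation, the $Sp(1,1)$ component of $\rho$, multiplied
by $\epsilon$, is close to the inclusion of $\Gamma$. Lattices in
$Sp(1,1)$ are locally rigid: homomorphisms $\Gamma\ra Sp(1,1)$ close
to the inclusion are conjugate to it. This is due to A. Weil,
\cite{We}, in the uniform case, and to H. Garland and
M.S. Raghunathan, \cite{GR}, in the nonuniform case. Therefore $\rho$
is standard.

\subsection{Closedness}

Suppose that $\rho_k=g_k\sigma_kg_k^{-1}$ converges to $\rho$, with
$g_k\in G$ and $\sigma_k\in\Sigma$. We may assume that $\sigma_k$
converges to some $\sigma\in\Sigma$. Fix $o\in H^n_\bh$ and let
$x_k=g_k^{-1}o$. For each $\gamma\in\Gamma$, the distance
$$d(\sigma_k(\gamma)x_k,x_k)=d(\rho_k(\gamma)o,o)$$
stays bounded.

If a subsequence of $x_k$ converged to a point at infinity, this
point would be fixed by $\sigma(\Gamma)$. It is a null line in
$\bh^{n-1}\oplus E$. Since $\bh^{n-1}$ is positive definite, its
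projection to $E$ is a nonpositive line, and this line is
$\Gamma$-invariant. But a lattice fixes no point of $H^1_\bh$ or of
its boundary.

Hence $x_k$ is bounded, and a subsequence of $g_k$ converges to some
$g\in G$. Then $\rho=g\sigma g^{-1}$ is standard. This completes the
proof of Theorem \ref{main}.

\section{Signatures of flat bundles}\label{sig}

In this section, $M$ is a closed oriented hyperbolic $4$-manifold with
fundamental group $\Gamma$. A {\em flat Hermitian bundle} is a flat
complex vector bundle $W$ with a parallel nondegenerate Hermitian
form, possibly indefinite. It splits orthogonally as $W^+\oplus W^-$,
where the subbundles $W^+$ and $W^-$ are positive and negative
definite. They need not be flat. Characteristic classes are taken with
real coefficients. Since $W$ is flat, its Chern character equals its
rank. In particular, $\ch_2(W^+)=-\ch_2(W^-)$.

\subsection{The signature formula}

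Cup product defines a Hermitian form on $H^2(M,W)$. Its signature
$\sign(M,W)$ is the index of the signature operator with coefficients
in $W^+-W^-$, see M. Atiyah, \cite{At}, G. Lusztig, \cite{Lu}, and
W. Meyer, \cite{Me}. On a closed oriented $4$-manifold, the index
theorem reads
$$\sign(M,W)=(r^+-r^-)\sign(M)+4\int_M\big(\ch_2(W^+)-\ch_2(W^-)\big),$$
where $r^\pm$ is the rank of $W^\pm$. The Pontryagin form of a
hyperbolic metric vanishes, so $\sign(M)=0$, and
\begin{equation}\label{index}
\sign(M,W)=-8\int_M\ch_2(W^-).
\end{equation}

\subsection{Betti numbers of finite covers}

Since $\Gamma$ is residually finite, it has a decreasing sequence of
normal subgroups $\Gamma_i$, of finite index $d_i$, with trivial
intersection. Let $M_i$ be the corresponding covers of $M$. For a
matrix $A$ over $\bc[\Gamma]$, let $\operatorname{rk}_\Gamma(A)$ be
the von Neumann dimension of the closure of its image, when its
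entries act on $\ell^2(\Gamma)$. The following two results hold for
all residually finite groups.

\begin{thm}\label{ranks}
Let $A$ be a matrix over $\bc[\Gamma]$.
\begin{enumerate}
\item {\em (A. Jaikin-Zapirain, \cite[Theorem 1.3]{Ja}).} Let $A_i$
be the complex matrix obtained by letting the entries of $A$ act on
$\bc[\Gamma/\Gamma_i]$. Then $\operatorname{rank}(A_i)/d_i$ tends to
$\operatorname{rk}_\Gamma(A)$.
\item {\em (J. Boschheidgen and A. Jaikin-Zapirain,
\cite[Theorem 1.1]{BJ}).} Let $\sigma:\Gamma\ra GL_r\bc$ be any
homomorphism. Let $A^\sigma$ be obtained from $A$ by replacing each
group element $\gamma$ with the $r\times r$ block
$\sigma(\gamma)\gamma$. Then
$\operatorname{rk}_\Gamma(A^\sigma)=r\operatorname{rk}_\Gamma(A)$.
\end{enumerate}
\end{thm}

It is essential for us that $\sigma$ need not be unitary.

\begin{Prop}\label{key}
Every flat Hermitian bundle $W$ of rank $r$ on $M$ satisfies
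$$8\left|\int_M\ch_2(W^-)\right|\leq r\chi(M).$$
\end{Prop}

\begin{pf}
Triangulate $M$. The coboundary operators of the universal cover are
matrices $A$ over $\bc[\Gamma]$. Those of $M_i$ with coefficients in
$W$ are the matrices $(A^\sigma)_i$, where $\sigma$ is the holonomy
of $W$. Theorem \ref{ranks} therefore gives
$$\lim_{i\ra\infty}\frac{\dim_\bc H^2(M_i,W)}{d_i}=r\,b_2^{(2)}(M).$$
The $L^2$-Betti numbers of $M$ vanish outside degree $2$, by
J. Dodziuk's theorem, \cite{Do}. Their alternating sum is $\chi(M)$,
so $b_2^{(2)}(M)=\chi(M)$. On the other hand, \eqref{index} applied to
$M_i$ gives
$$8d_i\left|\int_M\ch_2(W^-)\right|=|\sign(M_i,W)|
\leq\dim_\bc H^2(M_i,W).$$
Divide by $d_i$ and pass to the limit.
\end{pf}

\section{Proof of Theorem \ref{mw}}\label{pmw}

\subsection{The Toledo invariant as a Chern number}

View $\bh^{n+1}$ as $\bc^{2n+2}$. The complex part of the quaternionic
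Hermitian form has signature $(2n,2)$. Thus $\rho:\Gamma\ra Sp(n,1)$
defines a flat Hermitian bundle $\mathcal E$ of rank $2n+2$ on $M$. An
equivariant map $f$ selects a negative quaternionic line in each
fibre, and so splits
$$\mathcal E=V\oplus L,$$
where $V$ is positive of complex rank $2n$ and $L$ is negative of
complex rank $2$. Since $L$ has structure group $Sp(1)=SU(2)$, the
bundle $\wedge^2L$ is trivial. With $c=c_2(L)$, we have
$$\ch(L)=2-c,\qquad \ch(V)=2n+c.$$

\begin{lemma}\label{chern}
$|\tau(\rho)|=2\left|\int_Mc\,\right|$.
\end{lemma}

\begin{pf}
$L$ is the pull-back by $f$ of the tautological bundle on $H^n_\bh$.
The second Chern form of that bundle is invariant, so it is a constant
multiple of $\Omega$. The constant is determined by restriction to a
quaternionic line. Hence it suffices to check the formula for the
inclusion $\Gamma\subset Sp(1,1)$. In that case $TM=\Hom_\bh(L,V)$,
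that is, $L$ and $V$ are the two half-spinor bundles of $M$. The Euler
class of $TM$ is then $\pm(c_2(L)-c_2(V))=\pm2c$.
\end{pf}

\subsection{Low dimensions}

Proposition \ref{key} with $W=\mathcal E$ and $W^-=L$ gives
\begin{equation}\label{first}
4|\tau(\rho)|\leq(2n+2)\chi(M).
\end{equation}
For $n=1$, this recovers the sharp inequality for the volume of a
representation. For $n=2$, it is the bound $\frac32\chi(M)$.

Let $n=3$. The complex symplectic form preserved by $Sp(3,1)$ defines
a parallel section of $\wedge^2\mathcal E$. This section lies in
$\wedge^2V\oplus\wedge^2L$, so it is positive. Its orthogonal
complement $W$ is a flat Hermitian bundle of rank $27$, with
$W^-=V\otimes L$. Since $\ch(W^-)=(6+c)(2-c)=12-4c$, Proposition
\ref{key} gives $16|\tau(\rho)|\leq27\chi(M)$.

\subsection{The exterior algebra}

For arbitrary $n$, let
$$W=\bigoplus_{k=1}^{2n+1}\wedge^k\mathcal E.$$
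This is a flat Hermitian bundle of rank $4^{n+1}-2$. Its form has sign
$(-1)^b$ on $\wedge^aV\otimes\wedge^bL$, so
$W^-=\wedge^*V\otimes L$.

The bundle $\wedge^*\mathcal E=\wedge^*V\otimes\wedge^*L$ is flat of
rank $4^{n+1}$, and $\ch(\wedge^*L)=4-c$. Hence
$\ch(\wedge^*V)=4^n(1+c/4)$, and
$$\ch(W^-)=4^n\Big(1+\frac c4\Big)(2-c)=4^n\Big(2-\frac c2\Big).$$
Proposition \ref{key} and Lemma \ref{chern} give
$2\cdot4^n|\tau(\rho)|\leq(4^{n+1}-2)\chi(M)$, that is,
$$|\tau(\rho)|\leq(2-4^{-n})\chi(M).$$
This completes the proof of Theorem \ref{mw}.

\section{Non Zariski dense representations}\label{nondense}

\subsection{Complex hyperbolic subspaces}

The cases $m=2$ and $m=3$ of the next proposition are statement (1) of
Theorem \ref{sharp}.

\begin{Prop}\label{complex}
If $\rho:\Gamma\ra Sp(n,1)$ stabilizes a totally geodesic $H^m_\bc$,
$m\geq2$, then
$$|\tau(\rho)|\leq\frac{m(m+2)}{4(m+1)}\chi(M).$$
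\end{Prop}

\begin{pf}
The ratio $\tau(\rho)/\chi(M)$ does not change under finite covers. So
we may assume that $\rho(\Gamma)$ lies in the identity component
$Sp(n-m)\times U(m,1)$ of the stabilizer, and that $f$ takes its
values in $H^m_\bc$. The second factor defines a flat Hermitian bundle
$\mathcal F=P\oplus\ell$, with $P$ positive of rank $m$ and $\ell$
negative of rank $1$, and $L=\ell\oplus\ell^*$. If $x=c_1(\ell)$, then
$c=-x^2$.

Let $W$ be the bundle of trace free endomorphisms of $\mathcal F$,
with the Hermitian form induced from
$\mathcal F\otimes\mathcal F^*$. It has rank $m(m+2)$, and
$W^-=(P\otimes\ell^*)\oplus(P^*\otimes\ell)$. From $\ch(P)=m+1-e^x$,
we get
$$\ch(W^-)=(m+1)(e^x+e^{-x})-2,\qquad\ch_2(W^-)=-(m+1)c.$$
Proposition \ref{key} gives $4(m+1)|\tau(\rho)|\leq m(m+2)\chi(M)$.
\end{pf}

\subsection{The quaternionic hyperbolic plane}

We now prove statement (2) of Theorem \ref{sharp}. The Zariski closure
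of $\rho(\Gamma)$ is a proper algebraic subgroup of $Sp(2,1)$. Such a
group either fixes a point at infinity or stabilizes a proper totally
geodesic subspace $Y$ of $H^2_\bh$. Furthermore, $Y$ is a totally real
plane, a copy of $H^2_\bc$, or a subspace of a quaternionic line, see
\cite{CG}.

If $\rho(\Gamma)$ fixes a point at infinity, then $\mathcal E$
contains a flat bundle of null quaternionic lines. It meets the
positive bundle $V$ trivially, so it projects isomorphically onto $L$.
Thus $c=0$ and $\tau(\rho)=0$.

If $\dim Y\leq3$, choose $f$ with values in $Y$. Then $f^*\Omega=0$
and $\tau(\rho)=0$. If $Y$ is a copy of $H^2_\bc$, then
$|\tau(\rho)|\leq\frac23\chi(M)$ by Proposition \ref{complex}.

There remains the case where $Y$ is a quaternionic line. Up to
conjugacy, $\rho=(u,\rho')$ takes its values in $Sp(1)\times Sp(1,1)$,
and $\tau(\rho)=\tau(\rho')$. Inequality \eqref{first} with $n=1$
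gives $|\tau(\rho)|\leq\chi(M)$. If $\tau(\rho)=\chi(M)$, then the
volume of the representation $\rho'$ equals $\vol(M)$. By the volume
rigidity theorem, \cite{BCG2,BBI}, a homomorphism
$\Gamma\ra PSp(1,1)=SO(4,1)^0$ of volume $\vol(M)$ is conjugate to the
lattice embedding. Therefore $\rho$ is standard. This completes the
proof of Theorem \ref{sharp}.

\medskip

In $Sp(2,1)$, the conjecture is thus reduced to the following
question, which we leave open.

\medskip

\textbf{Question}. Is there a torsion free uniform lattice
$\Gamma\subset Sp(1,1)$ with a Zariski dense homomorphism
$\rho:\Gamma\ra Sp(2,1)$ such that
$\chi(M)\leq|\tau(\rho)|\leq\frac32\chi(M)$?

\end{document}
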